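\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sym}[1]{(\nabla #1)_{\mathrm{sym}}}
\newcommand{\skw}[1]{(\nabla #1)_{\mathrm{skw}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vp}{\varphi}
\newcommand{\tv}{\tilde v}
\newcommand{\tS}{\tilde S}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\tm}{\tilde\mu}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathsf L}
\newcommand{\Epf}{\mathcal E_{\mathrm{pf}}}

\title{A direct existence proof for a Cahn--Hilliard model\\ of viscoelastoplastic two-phase flows}
\author{Claude}
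\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cheng, Lasarzik and Thomas constructed dissipative solutions of a viscoelastoplastic two-phase model by a time discretization, a fixed-point argument and a vanishing stress diffusion. We obtain such solutions from a system of ordinary differential equations and a single limit passage, without stress diffusion. If stress diffusion is present, the same argument gives weak solutions. The assumptions on the data are unchanged. Test stresses are understood to have finite plastic dissipation for every phase field. This makes no difference for the geodynamical potentials, and an example shows that for general potentials the theorem on weak solutions fails without such a convention.
\end{abstract}

\tableofcontents

\section{Introduction}
Over geological times, rocks creep like fluids, while they also store elastic energy and yield plastically. Cheng, Lasarzik and Thomas~\cite{CLT} describe a mixture of two such materials in $\Omega\times(0,T)$ by the system
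\begin{subequations}\label{sys}
\begin{gather}
\partial_t(\rho v)+\dv(v\otimes m-\mathbb T)+\nabla p=f+\mu\nabla\vp,\qquad \dv v=0,\\
\partial_tS+v\cdot\nabla S+S\skw v-\skw vS+\partial P(\vp;S)-\gamma\Delta S\ni\eta(\vp)\sym v,\\
\partial_t\vp+v\cdot\nabla\vp=\Delta\mu,\qquad \mu=-\Delta\vp+W'(\vp).
\end{gather}
\end{subequations}
The unknowns are the velocity $v$, the pressure $p$, the internal stress $S$, the phase field $\vp$ and the chemical potential $\mu$. With $\beta:=(\rho_2-\rho_1)/2$, the density, the mass flux and the deviatoric stress are
\begin{equation}\label{const}
\rho=\tfrac12(\rho_1+\rho_2)+\beta\vp,\qquad m=\rho v-\beta\nabla\mu,\qquad \mathbb T=\eta(\vp)S+2\nu(\vp)\sym v .
\end{equation}
On $\partial\Omega$, the velocity and the normal derivatives of $\vp$, $\mu$ and $\gamma S$ vanish. The initial values are $(v_0,S_0,\vp_0)$. As in~\cite{CLT}, the interface parameter is normalized to $\varepsilon=1$.

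The main result of~\cite{CLT}, Theorem~5.1, states that for $\gamma=0$ there is a dissipative solution in the spirit of Lions~\cite[Sec.~4.4]{Lions}. It is deduced from the existence of weak solutions for $\gamma>0$, Theorem~4.4. Following Abels, Depner and Garcke~\cite{ADG}, these are built by an implicit time discretization. Each time step is solved by Schaefer's theorem, maximal monotone operators and the subdifferential theorem of Abels and Wilke~\cite{AW}. Two limit passages follow, both using Ioffe's lower semicontinuity theorem. The sequel~\cite{CLT2} treats a finer notion of solution, again by time discretization and vanishing stress diffusion.

Our goal is a proof that needs none of these tools. We use one Galerkin scheme for all $\gamma\ge0$ and tie every regularization to its dimension $n$. Three difficulties have to be met.
\begin{itemize}
\item The density must stay positive. In finite dimensions, a steep enough Moreau envelope of the singular potential turns the energy bound into a pointwise bound on $\vp$.
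\item The continuity equation holds only up to a residual $r_n$. Adding $\frac12r_nv$ to the momentum balance restores the energy identity. With Neumann eigenfunctions as a basis, this term is of order $\lambda_n^{-1/2}$, where $\lambda_n$ is the $n$-th eigenvalue.
\item A projected test stress may leave the domain of $P$. The Moreau envelope of $P$ with parameter $\lambda_n$ tolerates this projection error.
\end{itemize}
One convexity inequality then bounds the mean of $\mu$ and identifies $W'(\vp)$. The relative energy enters only after the limit, through an algebraic identity.

Most ingredients are known separately; our contribution is to combine them in one limit. Gr\"un and Klingbeil~\cite{GK} use a mesh-dependent potential to keep the density positive, and a modified convective term to preserve the energy; for the latter see also~\cite{ADG}. Eiter, Hopf and Mielke~\cite{EHM} treat one phase with $\gamma>0$ by Galerkin approximation and Moreau envelopes. The absorption of the Zaremba--Jaumann term into a nonnegative quadratic form is taken from~\cite{EHL,CLT,CLT2}. The passage to the relative energy follows the pattern of \cite[Prop.~3.6]{CLT} and~\cite{ALR}. The compactness argument for $v$ goes back to~\cite{Lions}, and the bounds for $\vp$ and $\mu$ are variants of those in~\cite{GGW,KNP}. No result of~\cite{CLT,CLT2} is used.

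Theorem~\ref{main} gives Theorem~5.1, Remark~5.2 and Theorem~4.4 of~\cite{CLT}, with two adjustments of the definitions, explained in Remark~\ref{compare}. We correct two signs in the relative dissipation, and we read the condition $\tS\in\operatorname{dom}\PP(\vp;\cdot)$ on test stresses as a condition for every phase field $\vp$. If this domain depends on $\vp$, the literal wording of~\cite{CLT} allows further test stresses, which we do not cover. The proof in~\cite{CLT} does not cover them either, and Section~\ref{sec:ex} shows that its Theorem~4.4 is false if they are included.

\section{General notations, preliminaries and assumptions}
\subsection{General notations}
We write $(\cdot,\cdot)$ for the integral over $\Omega$ of a scalar product, $\|\cdot\|$ for the $L^2(\Omega)$-norm and $u_\Omega$ for the mean of $u$. The number $\tau\in(0,T)$ is arbitrary, and $L^pX:=L^p(0,\tau;X)$. Let $\mathbb M$ be the space of symmetric trace-free $3\times3$ matrices with the Frobenius norm. Let $V$ be the space of solenoidal fields in $H^1_0(\Omega)^3$, in which the smooth compactly supported ones, $C^\infty_{0,\mathrm{div}}(\Omega)$, are dense. Finally, $H^2_{\vec n}:=\{u\in H^2(\Omega):\vec n\cdot\nabla u=0\text{ on }\partial\Omega\}$.

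For $w\in V$, $g,h\in H^1(\Omega)$, $Z,Z'\in\mathbb M$ and skew-symmetric $A$, one has
\begin{equation}\label{elem}
\begin{gathered}
\|\sym w\|^2=\|\skw w\|^2=\tfrac12\|\nabla w\|^2,\qquad (w\cdot\nabla g,h)=-(g,w\cdot\nabla h),\\
(ZA-AZ):Z'=2ZA:Z'=-2Z'A:Z .
\end{gathered}
\end{equation}

\subsection{General assumptions}
The following are Assumptions~2.1--2.5 of~\cite{CLT}.

\begin{assump}[on the domain and the data]\label{A1}
$\Omega\subset\mathbb R^3$ is a bounded $C^2$-domain and $T\in(0,\infty]$. The field $v_0\in L^2(\Omega)^3$ is solenoidal, $S_0\in L^2(\Omega;\mathbb M)$ and $f\in L^2_{\mathrm{loc}}([0,T);H^{-1}(\Omega)^3)$. Moreover, $\vp_0\in H^1(\Omega)$, $|\vp_0|\le1$ and $|(\vp_0)_\Omega|<1$.
\end{assump}

\begin{assump}[on the material parameters and the singular potential]
We have $\rho_1,\rho_2>0$, $\nu\in C(\mathbb R)$ and $\eta\in C^1(\mathbb R)$. The functions $\nu,\eta,\eta'$ are bounded, $\eta\ge0$ and $\nu\ge\nu_1>0$. The potential $W\in C([-1,1])\cap C^3(-1,1)$ is nonnegative, with $W'(0)=0$, $W'(y)\to\pm\infty$ as $y\to\pm1$, and $W''\ge-\kappa$ for some $\kappa>0$. Outside $[-1,1]$ it equals $+\infty$.
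\end{assump}

\begin{assump}[on the plastic potential]\label{A3}
$\PP(\vp;S)=\int_\Omega P(x,\vp,S)\dd x$, where $P:\Omega\times\mathbb R\times\mathbb M\to[0,\infty]$ is product measurable and $P(x,y,0)=0$. The density $P(x,y,z)$ is lower semicontinuous in $(y,z)$, convex in $z$ and continuous in $y$.
\end{assump}

Only $|y|\le1$ matters for solutions, so we may redefine $P(x,y,z):=P(x,\pm1,z)$ for $\pm y>1$. We introduce the convex function $F$ and the phase-field energy by
\[
F(y):=W(y)+\tfrac\kappa2y^2,\qquad \Epf(\vp):=\int_\Omega\tfrac12|\nabla\vp|^2+W(\vp)\dd x .
\]

A \emph{test stress} is a field $\tS\in C_0^\infty(\Omega\times[0,T);\mathbb M)$ such that $\int_0^T\PP(\zeta;\tS)\dd t<\infty$ for every measurable $\zeta:\Omega\times(0,T)\to[-1,1]$. By continuity in $y$, the smallest maximizer of $P(x,\cdot,\tS(x,t))$ on $[-1,1]$ exists and is measurable. Taking it as $\zeta$ gives
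\begin{equation}\label{dom}
\max_{y}P(\cdot,y,\tS)\in L^1(\Omega\times(0,T)).
\end{equation}

\subsection{Weak solutions for $\gamma>0$}
For all $\gamma\ge0$, solutions are sought in the class
\begin{equation}\label{reg}
\begin{gathered}
v\in L^\infty L^2\cap L^2V,\quad S\in L^\infty L^2(\Omega;\mathbb M),\quad \gamma\nabla S\in L^2L^2,\quad \PP(\vp;S)\in L^1(0,\tau),\\
\vp\in L^\infty H^1\cap L^2H^2_{\vec n},\quad |\vp|<1\text{ a.e.},\quad W'(\vp)\in L^2L^2,\quad \mu\in L^2H^1 .
\end{gathered}
\end{equation}
Terms with the factor $\gamma$ are absent if $\gamma=0$. We abbreviate $\nu=\nu(\vp)$, $\eta=\eta(\vp)$ and
\[
\langle\mathcal M,\Phi\rangle:=(v\otimes m-\mathbb T,\nabla\Phi)+(\mu\nabla\vp,\Phi)+\langle f,\Phi\rangle .
\]
The weak forms of the momentum balance and of the Cahn--Hilliard equation are
\begin{subequations}\label{weak}
\begin{gather}
(\rho v,\Phi)(t)=(\rho(\vp_0)v_0,\Phi(0))+\int_0^t(\rho v,\partial_t\Phi)+\langle\mathcal M,\Phi\rangle\dd s,\label{mom}\\
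\partial_t\vp\in L^2(H^1)',\qquad\langle\partial_t\vp,\zeta\rangle=(\vp v-\nabla\mu,\nabla\zeta),\qquad\vp(0)=\vp_0,\label{ch}\\
\mu=-\Delta\vp+W'(\vp),\label{chem}
\end{gather}
\end{subequations}
for all $\Phi\in C^\infty_{0,\mathrm{div}}(\Omega\times[0,T))$, all $\zeta\in H^1(\Omega)$ and a.e.\ $t$. Given a test stress $\tS$, we define three energies and their rates of loss:
\begin{align*}
E_1&:=\tfrac12(\rho v,v),& D_1&:=(\mathbb T,\nabla v)-(\mu\nabla\vp,v)-\langle f,v\rangle,\\
E_2&:=\tfrac12\|S-\tS\|^2,& D_2&:=(\partial_t\tS-\eta\nabla v,S-\tS)+(S,v\cdot\nabla\tS)-2(S\skw v,\tS)\\
&&&\qquad+\gamma(\nabla S,\nabla(S-\tS))+\PP(\vp;S)-\PP(\vp;\tS),\\
E_3&:=\Epf(\vp),& D_3&:=\|\nabla\mu\|^2+(\mu\nabla\vp,v).
\end{align*}
Let $E_i^0$ be the value of $E_i$ at $(v_0,S_0,\vp_0)$ and $\tS(0)$. The sums over $i$ are denoted by $E$, $E^0$ and $D$. The terms $(\eta S,\nabla v)$ and $(\mu\nabla\vp,v)$ cancel in $D$.

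\begin{defi}[Weak solution, cf.\ {\cite[Def.~2.7]{CLT}}]
Let $\gamma>0$. A weak solution is a quadruplet $(v,S,\vp,\mu)$ with \eqref{reg} and \eqref{weak} such that, for every test stress and a.e.\ $t$,
\begin{equation}\label{partial}
E_i(t)+\int_0^tD_i\dd s\le E_i^0,\qquad i=1,2,3 .
\end{equation}
\end{defi}

\section{Dissipative solutions}
\subsection{Dissipative solutions for system~\eqref{sys}}
Let $\mathfrak T$ consist of the triples $(\tv,\tS,\tp)$ in which $\tv\in C^\infty_{0,\mathrm{div}}(\Omega\times[0,T))$, $\tS$ is a test stress, and $\tp\in C_0^\infty(\Omega\times[0,T))$ satisfies $|\tp|<1$. Put $\tm:=-\Delta\tp+W'(\tp)$, which is of class $C^2$ with compact support. Form $\tilde\nu,\tilde\eta,\tilde\rho,\tilde m,\tilde{\mathbb T}$ from the triple as in~\eqref{const}, and set
\[
w:=v-\tv,\qquad Z:=S-\tS,\qquad \psi:=\vp-\tp,\qquad \LL:=-\Delta+W''(\tp).
\]
\textbf{Relative energy.} We define
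\[
\mathcal R:=\int_\Omega\tfrac12\rho|w|^2+\tfrac12|Z|^2+\tfrac12|\nabla\psi|^2+F(\vp)-F(\tp)-F'(\tp)\psi\dd x,
\]
and write $\mathcal R^0$ for its value at the initial data.

\medskip\noindent
\textbf{System operator.} The residuals of the triple, without the plastic term, are
\begin{align*}
\mathcal A^{(1)}&:=\partial_t(\tilde\rho\tv)+\dv(\tv\otimes\tilde m-\tilde{\mathbb T})-\tm\nabla\tp-f\in V',\\
\mathcal A^{(2)}&:=\partial_t\tS+\tv\cdot\nabla\tS+\tS\skw\tv-\skw\tv\tS-\gamma\Delta\tS-\tilde\eta\sym\tv,\\
\mathcal A^{(3)}&:=\partial_t\tp+\tv\cdot\nabla\tp-\Delta\tm .
\end{align*}
Their pairing with $(w,\,Z,\,\LL\psi+\kappa\psi-\beta w\cdot\tv)$ is $\mathcal N:=\mathcal N_1+\mathcal N_2+\mathcal N_3$, where
\[
\mathcal N_1:=\langle\mathcal A^{(1)}-\beta\mathcal A^{(3)}\tv,w\rangle,\qquad \mathcal N_2:=(\mathcal A^{(2)},Z),\qquad \mathcal N_3:=(\mathcal A^{(3)},\LL\psi+\kappa\psi).
\]
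\textbf{Relative dissipation.} Let $\mathcal W:=\mathcal W_1+\mathcal W_2+\mathcal W_3$, where
\begin{align*}
\mathcal W_1&:=\int_\Omega2\nu|\sym w|^2+2(\nu-\tilde\nu)\sym\tv:\nabla w+w\cdot\big((\rho-\tilde\rho)\partial_t\tv+(m-\tilde m)\cdot\nabla\tv\big)\dd x,\\
\mathcal W_2&:=\int_\Omega\gamma|\nabla Z|^2+(\eta-\tilde\eta)(\tS:\nabla w-Z:\nabla\tv)+Z:(w\cdot\nabla\tS)-2Z\skw w:\tS\dd x,\\
\mathcal W_3&:=\int_\Omega\nabla(\mu+\kappa\psi)\cdot\nabla(\mu-\tm)+\Delta\tm\,\LL\psi+w\cdot(\kappa\psi\nabla\tp-\tm\nabla\psi)+\nabla\psi\otimes\nabla\psi:\nabla\tv\dd x .
\end{align*}
A \emph{regularity weight} $\mathcal K$ assigns to each triple a nonnegative function $K\in L^1_{\mathrm{loc}}([0,T))$, with $K=0$ for the zero triple.

\begin{defi}[Dissipative solution, cf.\ {\cite[Def.~3.3]{CLT}}]
Let $\gamma\ge0$. A quadruplet with~\eqref{reg} is a dissipative solution of type $\mathcal K$ if, for every triple in $\mathfrak T$ and a.e.\ $t$,
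\begin{equation}\label{rei}
\mathcal R(t)+\int_0^t\big(\mathcal N+\PP(\vp;S)-\PP(\vp;\tS)+\mathcal W+K\mathcal R\big)\,e^{\int_s^tK}\dd s\le\mathcal R^0e^{\int_0^tK}.
\end{equation}
\end{defi}

\begin{remark}\label{compare}
(1) The quantity $\mathcal W+K\mathcal R$ is called $\mathcal W^{(\mathcal K)}_\gamma$ in~\cite{CLT}. In the expanded formula given there, $Z:(w\cdot\nabla\tS)$ and $(\eta-\tilde\eta)\tS:\nabla w$ stand under integrals preceded by a minus sign. The signs above are those which result from the general definition in \cite[Sec.~3.1]{CLT}, and the next proof confirms them.

(2) In~\cite{CLT}, the condition $\tS\in\operatorname{dom}\PP(\vp;\cdot)$ refers to $\tp$ in the definition of $\mathfrak T$ and to the solution in the definition of weak solutions, and the two are used interchangeably. Both agree with our convention when the domain of $\int_0^T\PP(\vp;\cdot)\dd t$ does not depend on $\vp$. For instance, suppose that for each $r>0$ there is $c_r\in L^1(\Omega)$ such that
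\[
P(x,y,z)\le c_r(x)\qquad\text{whenever }|y|\le1,\ |z|\le r\text{ and }P(x,y,z)<\infty .
\]
Then $\{y\in[-1,1]:P(x,y,z)<\infty\}$ is open and closed in $[-1,1]$, so finite dissipation for one phase field implies~\eqref{dom}. This applies to the yield-stress potentials of~\cite{CLT,CLT2}. It also applies to every finite density independent of $x$, since a convex function on a cube is bounded by its values at the corners.
\end{remark}

\subsection{Reduction to a weighted energy inequality}
Once the equations~\eqref{weak} are known, $\tv$ and $\tp$ can be disregarded.

\begin{prop}\label{reduce}
Let $(v,S,\vp,\mu)$ satisfy \eqref{reg} and \eqref{weak}. Let $\tS$ be a test stress, $0\le K\in L^1_{\mathrm{loc}}([0,T))$ and $\omega(t):=\exp(-\int_0^tK)$. If
\begin{equation}\label{wei}
\omega(t)E(t)+\int_0^t\omega\,(D+KE)\dd s\le E^0\qquad\text{for a.e. }t,
\end{equation}
then \eqref{rei} holds with this $K$ for every triple in $\mathfrak T$ with second component $\tS$.
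\end{prop}

\begin{proof}
We have $\mathcal R=E+\Lambda$ with $\Lambda:=\Lambda_1+\Lambda_3$ and
\[
\Lambda_1:=\tfrac12(\rho\tv,\tv)-(\rho v,\tv),\qquad \Lambda_3:=\tfrac\kappa2\|\psi\|^2-\Epf(\tp)-(\tm,\psi).
\]
By \eqref{mom} and \eqref{ch}, these functions have absolutely continuous representatives, and $\Lambda(0)=\mathcal R^0-E^0$. Hence
\[
\omega(t)\Lambda(t)+\int_0^t\omega\,(K\Lambda-\Lambda')\dd s=\mathcal R^0-E^0 .
\]
Adding this to \eqref{wei} and dividing by $\omega(t)$ gives \eqref{rei}, provided that
\begin{equation}\label{identity}
D-\Lambda'-\mathcal N=\mathcal W+\PP(\vp;S)-\PP(\vp;\tS).
\end{equation}
We check \eqref{identity} in three parts, which are linked by the exchange terms
\[
I_{\rm el}:=(\eta S-\tilde\eta\tS,\nabla w),\qquad I_{\rm pf}:=(\mu\nabla\vp-\tm\nabla\tp,w).
\]

\textbf{Step 1: Kinetic part.} Equation~\eqref{ch} gives $\langle\partial_t\rho,\zeta\rangle=(m,\nabla\zeta)$. Taking $\zeta=\frac12|\tv|^2$ here and $\Phi=\tv$ in~\eqref{mom}, we get
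\[
-\Lambda_1'=(w,\rho\partial_t\tv+m\cdot\nabla\tv)-(\mathbb T,\nabla\tv)+(\mu\nabla\vp,\tv)+\langle f,\tv\rangle .
\]
Since $\partial_t\tilde\rho+\dv\tilde m=\beta\mathcal A^{(3)}$,
\[
\mathcal N_1=(w,\tilde\rho\partial_t\tv+\tilde m\cdot\nabla\tv)+(\tilde{\mathbb T},\nabla w)-(\tm\nabla\tp,w)-\langle f,w\rangle .
\]
Therefore $D_1-\Lambda_1'-\mathcal N_1=\mathcal W_1+I_{\rm el}-I_{\rm pf}$.

\textbf{Step 2: Elastic part.} By~\eqref{elem}, we may replace $S$ by $Z$ in the second and third terms of $D_2$, and the commutator in $\mathcal N_2$ contributes $-2(Z\skw\tv,\tS)$. Moreover,
\[
I_{\rm el}-(\eta\nabla v-\tilde\eta\nabla\tv,Z)=\int_\Omega(\eta-\tilde\eta)(\tS:\nabla w-Z:\nabla\tv)\dd x .
\]
Therefore $D_2-\mathcal N_2=\mathcal W_2-I_{\rm el}+\PP(\vp;S)-\PP(\vp;\tS)$.

\textbf{Step 3: Phase-field part.} From $\partial_t\tm=\LL\partial_t\tp$ we obtain
$\Lambda_3'=\langle\partial_t\vp,\kappa\psi-\tm\rangle-(\partial_t\tp,\LL\psi+\kappa\psi)$. With \eqref{ch}, this yields
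\[
D_3-\Lambda_3'-\mathcal N_3=(\nabla\mu,\nabla(\mu-\tm+\kappa\psi))+(v\cdot\nabla\vp,\mu-\tm+\kappa\psi)+(\Delta\tm-\tv\cdot\nabla\tp,\LL\psi+\kappa\psi).
\]
The terms without a velocity give the first two terms of $\mathcal W_3$. Since $(v\cdot\nabla\psi,\psi)=0$, the others add up to
\begin{equation}\label{rest}
I_{\rm pf}+(w,\kappa\psi\nabla\tp-\tm\nabla\psi)+\big(\tv,(\mu-\tm)\nabla\vp-\LL\psi\,\nabla\tp\big).
\end{equation}
By \eqref{chem},
\[
(\mu-\tm)\nabla\vp-\LL\psi\,\nabla\tp=-\dv(\nabla\psi\otimes\nabla\psi)+\nabla\big(\tfrac12|\nabla\psi|^2+W(\vp)-W(\tp)-W'(\tp)\psi\big).
\]
Here the chain rule for $W(\vp)$ follows by truncating $\vp$ at $\pm(1-1/k)$, because $W'(\vp)\nabla\vp$ is integrable. So the last term of \eqref{rest} equals $(\nabla\psi\otimes\nabla\psi,\nabla\tv)$, and $D_3-\Lambda_3'-\mathcal N_3=\mathcal W_3+I_{\rm pf}$. The three parts add up to~\eqref{identity}.
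\end{proof}

\section{Global existence result for the two-phase system, $\gamma\ge0$}
\subsection{Galerkin approximation}
\textbf{Spaces.} Let $V_n$ be the span of the first $n$ members of a sequence that is dense in $C^\infty_{0,\mathrm{div}}(\Omega)$ for the $C^1$-norm. Let $0=\lambda_0<\lambda_1\le\dots$ be the eigenvalues of the Neumann Laplacian. Let $Y_n$ be the span of the first $n+1$ eigenfunctions and $\Pi_n$ the $L^2$-projection onto $Y_n$, applied entrywise to matrices.

On a $C^2$-domain, the Neumann Laplacian has domain $H^2_{\vec n}\subset C(\bar\Omega)$, and its graph norm is equivalent to the $H^2$-norm. Thus $\Pi_n\to I$ strongly on $L^2$, $H^1$ and $H^2_{\vec n}$. For $u\in H^1(\Omega)$ and $\zeta\in C_0^\infty(\Omega\times[0,T))$, we have
\begin{gather}
\|\nabla\Pi_nu\|\le\|\nabla u\|,\qquad \lambda_n\|u-\Pi_nu\|^2\le\|\nabla(u-\Pi_nu)\|^2\le\|\nabla u\|^2,\label{spec}\\
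\Pi_n\zeta\to\zeta\quad\text{in }C^1([0,\tau];H^2),\text{ hence uniformly.}\label{unif}
\end{gather}

\noindent\textbf{Potentials.} Let $g\ge0$ be a proper, convex, lower semicontinuous function on a Euclidean space. Its Moreau envelope $g^\ell(z):=\min_{z'}\{g(z')+\frac\ell2|z-z'|^2\}$ is convex, has an $\ell$-Lipschitz gradient, and increases to $g$ as $\ell\uparrow\infty$; see \cite[Ch.~II]{Brezis}.

Fix $\delta>0$ such that $\rho$ is positive on $[-1-\delta,1+\delta]$. We have $F^\ell(y)\ge\frac\ell2(|y|-1)_+^2$, and $\int_\Omega(|\zeta|-1)_+^2\dd x$ has a positive minimum on the compact set $\{\zeta\in Y_n:\|\zeta\|_{L^\infty}=1+\delta\}$. So we can choose $\ell_n\uparrow\infty$ such that $F_n:=F^{\ell_n}$ satisfies
\begin{equation}\label{barrier}
\int_\Omega F_n(\zeta)\dd x\ge n\qquad\text{for all }\zeta\in Y_n\text{ with }\|\zeta\|_{L^\infty}=1+\delta .
\end{equation}
We put $W_n(y):=F_n(y)-\frac\kappa2y^2\le W(y)$.

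Next, let $P_n(x,y,\cdot):=P(x,y,\cdot)^{\lambda_n}$, with integral functional $\PP_n$. Since $P(x,y,0)=0$,
\begin{equation}\label{Pn}
0\le P_n\le\tfrac12\lambda_n|z|^2,\qquad|\partial_zP_n|\le\lambda_n|z| .
\end{equation}
Both $P_n$ and $\partial_zP_n$ are measurable in $x$ and continuous in $(y,z)$. Indeed, $\{x:P_n(x,y,z)<c\}$ is the projection of a product measurable set, hence Lebesgue measurable. In $(y,z)$, the function $P_n$ is upper semicontinuous as an infimum of continuous functions. It is lower semicontinuous because $P$ is and the minimizer satisfies $|z'-z|\le|z|$. Finally, if differentiable convex functions converge pointwise to a differentiable function, their gradients converge locally uniformly \cite[Thm.~25.7]{Rock}.

\medskip\noindent
\textbf{Initial values.} For $0<s<1$, the function $u_s:=(1-s)(I-s\Delta)^{-1}\vp_0\in H^2_{\vec n}$ satisfies $|u_s|\le1-s$ by the maximum principle, and $u_s\to\vp_0$ in $H^1$ as $s\to0$. Since $\Pi_nu_s\to u_s$ in $H^2$, a diagonal choice gives $\vp_n^0\in Y_n$ with $|\vp_n^0|\le1$ and $\vp_n^0\to\vp_0$ in $H^1$. Let $S_n^0:=\Pi_nS_0$, and let $v_n^0$ be the orthogonal projection of $v_0$ onto $V_n$ for the scalar product $(\rho(\vp_n^0)\,\cdot\,,\cdot)$.

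\medskip\noindent
\textbf{The scheme.} Starting from these values, we look for $(v_n,S_n,\vp_n)(t)\in V_n\times(Y_n\otimes\mathbb M)\times Y_n$ such that
\begin{subequations}\label{gal}
\begin{gather}
\tfrac{\mathrm d}{\mathrm dt}(\rho_nv_n,\Phi)=\langle\mathcal M_n,\Phi\rangle+\tfrac12(r_nv_n,\Phi)\qquad\text{for all }\Phi\in V_n,\label{g1}\\
\begin{aligned}
\partial_tS_n-\gamma\Delta S_n+\Pi_n\big(&v_n\cdot\nabla S_n+S_n\skw{v_n}-\skw{v_n}S_n\\
&+\partial_zP_n(\cdot,\vp_n,S_n)-\eta(\vp_n)\sym{v_n}\big)=0,
\end{aligned}\label{g2}\\
\partial_t\vp_n+\Pi_n(v_n\cdot\nabla\vp_n)=\Delta\mu_n,\qquad \mu_n:=-\Delta\vp_n+\Pi_nW_n'(\vp_n).\label{g3}
\end{gather}
\end{subequations}
Here $\rho_n,m_n,\mathbb T_n,\mathcal M_n$ are formed from $(v_n,S_n,\vp_n,\mu_n)$, and
\[
r_n:=\beta(I-\Pi_n)(v_n\cdot\nabla\vp_n)=\partial_t\rho_n+\dv m_n .
\]
Given a test stress $\tS$, we form $E_{i,n}$, $D_{i,n}$ and their sums $E^n$, $D^n$ in the same way, with $W_n$, $\PP_n$ and $\tS_n:=\Pi_n\tS$ in place of $W$, $\PP$ and $\tS$. The choice of the initial values ensures
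\begin{equation}\label{init}
\limsup_{n\to\infty}E_{i,n}(0)\le E_i^0,\qquad i=1,2,3 .
\end{equation}
Finally, set $\chi_n:=\Pi_nF_n'(\vp_n)=\mu_n+\Delta\vp_n+\kappa\vp_n$. As $F_n\le F$ is convex,
\begin{equation}\label{vi}
\int_\Omega F_n(\vp_n)\dd x+(\chi_n,\zeta-\vp_n)\le\int_\Omega F(\zeta)\dd x\qquad\text{for all }\zeta\in Y_n .
\end{equation}

\begin{lem}[Existence and bounds for the scheme]\label{bounds}
System~\eqref{gal} has a locally absolutely continuous solution with $|\vp_n|<1+\delta$ on an interval $[0,T_n)$. For every test stress, it satisfies
\begin{equation}\label{dE}
E_{i,n}'+D_{i,n}\le0,\qquad i=1,2,3 .
\end{equation}
For each $\tau<T$ there is a constant $C$ such that, for all large $n$, we have $T_n>\tau$ and
\begin{gather}
\|v_n\|_{L^\infty L^2\cap L^2V}+\|S_n\|_{L^\infty L^2}+\gamma\|\nabla S_n\|^2_{L^2L^2}+\|\vp_n\|_{L^\infty H^1}+\int_0^\tau\|\nabla\mu_n\|^2+\PP_n(\vp_n;S_n)\dd t\le C,\label{b1}\\
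\|\partial_t\vp_n\|_{L^2(H^1)'}+\|\vp_n\|_{L^4H^2}+\|\mu_n\|_{L^2H^1}\le C.\label{b2}
\end{gather}
\end{lem}

\begin{proof}
\textbf{Step 1: Local solutions.} On the open set $\{\|\vp_n\|_{L^\infty}<1+\delta\}$, the form $(\rho_n\,\cdot\,,\cdot)$ is positive definite on $V_n$. There \eqref{gal} can be solved for the time derivatives, with a right-hand side that is continuous in the unknowns and locally bounded by an integrable function of $t$. Carath\'eodory's theorem gives a maximal solution on some $[0,T_n)$. If $T_n<T$, it does not stay in a compact subset of this open set.

Take $\Phi=v_n$ in~\eqref{g1}. Since
\[
(\partial_t(\rho_nv_n),v_n)-(v_n\otimes m_n,\nabla v_n)=E_{1,n}'+\tfrac12(r_nv_n,v_n),
\]
we get \eqref{dE} for $i=1$. For $i=2$, test \eqref{g2} with $S_n-\tS_n$ and use \eqref{elem} and the convexity of $P_n$. For $i=3$, test \eqref{g3} with $\mu_n$.

\textbf{Step 2: Energy bound and continuation.} For $\tS=0$, the sum of the inequalities~\eqref{dE} gives
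\[
(E^n)'+\nu_1\|\nabla v_n\|^2+\gamma\|\nabla S_n\|^2+\|\nabla\mu_n\|^2+\PP_n(\vp_n;S_n)\le\langle f,v_n\rangle .
\]
We use Young's inequality, \eqref{init} and $|\vp_n|<1+\delta$. This yields \eqref{b1} and $\int_\Omega F_n(\vp_n)\dd x\le C$ up to the time $\min\{\tau,T_n\}$, with $C$ independent of $n$. For $n>C$, the compact set
\[
\Big\{\zeta\in Y_n:\|\zeta\|_{L^\infty}\le1+\delta,\ \int_\Omega F_n(\zeta)\dd x\le C\Big\}
\]
lies in $\{\|\zeta\|_{L^\infty}<1+\delta\}$ by \eqref{barrier}. Hence $T_n>\tau$.

\textbf{Step 3: Proof of \eqref{b2}.} The first bound follows from $(\partial_t\vp_n,\zeta)=(\vp_nv_n-\nabla\mu_n,\nabla\Pi_n\zeta)$ and~\eqref{spec}. Since $F_n'$ is Lipschitz and nondecreasing and $\Delta\vp_n\in Y_n$, we have $(\chi_n,\Delta\vp_n)\le0$. Thus
\[
\|\Delta\vp_n\|^2\le(\nabla\mu_n+\kappa\nabla\vp_n,\nabla\vp_n)\le C(1+\|\nabla\mu_n\|),
\]
which gives the second bound. By Poincar\'e's inequality, $\chi_n-(\chi_n)_\Omega$ is now bounded in $L^2L^2$. In \eqref{vi} we take the constant $\zeta=\pm1$ with the sign of $(\chi_n)_\Omega$ and find
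\[
\big(1-|(\vp_n)_\Omega|\big)\,|(\chi_n)_\Omega|\le C\big(1+\|\chi_n-(\chi_n)_\Omega\|\big).
\]
By \eqref{g3}, $(\vp_n)_\Omega=(\vp_n^0)_\Omega\to(\vp_0)_\Omega\in(-1,1)$. So $\chi_n$, and with it $\mu_n$, is bounded in $L^2L^2$.
\end{proof}

\subsection{Existence of dissipative and weak solutions}
\begin{theorem}\label{main}
Let Assumptions~\ref{A1}--\ref{A3} hold and let $\gamma\ge0$. There is a quadruplet $(v,S,\vp,\mu)$ which satisfies \eqref{reg} and \eqref{weak} and has the following properties.
\begin{enumerate}
\item[(i)] It is a dissipative solution of type $\mathcal K$ for every regularity weight $\mathcal K\ge\nu_1^{-1}\|\tS\|_{L^\infty(\Omega)}^2$. This includes the weight
\[
\mathcal K(\tS)=\frac{k_\Omega^2}{\nu_1}\|\tS\|^2_{L^\infty(\Omega)}
\]
of \cite[Thm.~5.1]{CLT}, where $k_\Omega\ge1$ is Korn's constant.
\item[(ii)] If $\gamma>0$, it is a weak solution, and a dissipative solution of every type.
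\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: Compactness.} We use the Aubin--Lions--Simon lemma \cite[Cor.~4]{Simon}: for Banach spaces $X\Subset B\subset Y$, a sequence that is bounded in $L^pX$, with derivatives bounded in $L^2Y$, is relatively compact in $L^pB$, and in $C([0,\tau];B)$ if $p=\infty$. By Lemma~\ref{bounds} and a diagonal argument, a subsequence satisfies, for all $\tau<T$,
\begin{gather*}
(v_n,S_n,\vp_n)\overset{*}{\rightharpoonup}(v,S,\vp)\ \text{ in }L^\infty(L^2\times L^2\times H^1),\qquad \gamma\nabla S_n\rightharpoonup\gamma\nabla S\ \text{ in }L^2L^2,\\
(v_n,\vp_n,\mu_n,\partial_t\vp_n)\rightharpoonup(v,\vp,\mu,\partial_t\vp)\ \text{ in }L^2\big(V\times H^2_{\vec n}\times H^1\times(H^1)'\big),\\
\vp_n\to\vp\ \text{ in }C([0,\tau];L^2)\cap L^2H^1\text{ and a.e.}
\end{gather*}
In particular, $\rho_n$, $\nu(\vp_n)$ and $\eta(\vp_n)$ converge a.e.\ and boundedly. Testing \eqref{g3} with $\zeta\in\bigcup_kY_k$ and using density gives~\eqref{ch}.

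\textbf{Step 2: The chemical potential.} We have $\chi_n\rightharpoonup\chi:=\mu+\Delta\vp+\kappa\vp$ in $L^2L^2$. Since the continuous functions $F_n$ increase to $F$,
\begin{equation}\label{Flim}
\liminf_{n\to\infty}F_n(\vp_n)\ge F(\vp)\quad\text{a.e.}
\end{equation}
Let $\zeta\in C_0^\infty(\Omega\times(0,\tau))$ with $|\zeta|<1$, and insert $\Pi_n\zeta$ into~\eqref{vi}. By \eqref{unif} and Fatou's lemma,
\[
\int_0^\tau\!\!\int_\Omega F(\vp)+\chi(\zeta-\vp)\dd x\dd t\le\int_0^\tau\!\!\int_\Omega F(\zeta)\dd x\dd t .
\]
Hence $|\vp|\le1$. By dominated convergence, the inequality extends to all measurable $\zeta$ with $|\zeta|\le1$. Taking $\zeta$ equal to a rational constant on an arbitrary measurable set, and to $\vp$ elsewhere, shows that $\chi\in\partial F(\vp)$ a.e. As $\partial F(\pm1)=\emptyset$, we obtain $|\vp|<1$ and $\chi=F'(\vp)$ a.e. This proves \eqref{chem} and $W'(\vp)\in L^2L^2$.

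\textbf{Step 3: The momentum balance.} Fix $\Phi\in\bigcup_kV_k$. Since $I-\Pi_n$ is self-adjoint, \eqref{spec} gives
\[
\int_0^\tau|(r_nv_n,\Phi)|\dd t\le|\beta|\,\lambda_n^{-1/2}\,\|v_n\|_{L^4L^3}\|\nabla\vp_n\|_{L^4L^6}\|\nabla(v_n\cdot\Phi)\|_{L^2L^2}\to0,
\]
where we used $L^\infty L^2\cap L^2H^1\subset L^4L^3$. Moreover, $\langle\mathcal M_n,\Phi\rangle$ is bounded in $L^2(0,\tau)$, and $(\rho_nv_n,\Phi)(0)\to(\rho(\vp_0)v_0,\Phi)$. By \eqref{g1} and the Arzel\`a--Ascoli theorem, $(\rho_nv_n,\Phi)$ converges uniformly to a representative of its weak limit $(\rho v,\Phi)$.

The fields $\rho_nv_n(t)$ are bounded in $L^2(\Omega)^3$, which maps compactly into $V'$. Therefore $\rho_nv_n(t)\to\rho v(t)$ in $V'$ for a.e.\ $t$, and $\rho_nv_n\to\rho v$ in $L^2V'$. It follows that
\[
\int_0^\tau\!\!\int_\Omega\rho_n|v_n-v|^2\dd x\dd t\le\|\rho_nv_n-\rho_nv\|_{L^2V'}\|v_n-v\|_{L^2V}\to0 .
\]
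So $v_n\to v$ in $L^2L^2$ and, by interpolation, in $L^2L^3$. As $m_n\rightharpoonup m$ and $\mathbb T_n\rightharpoonup\mathbb T$ in $L^2L^2$, we can pass to the limit in the integrated form of~\eqref{g1}. This gives \eqref{mom} for $\Phi\in\bigcup_kV_k$. The product rule extends it to sums of fields $\theta(t)\Phi(x)$ with smooth $\theta$, and these approximate every test function in $C^1(\bar\Omega\times[0,\tau])$.

\textbf{Step 4: Lower semicontinuity.} Fix a test stress $\tS$. For functions of time, write $g_n\succeq g$ if
\[
\liminf_{n\to\infty}\int_0^\tau\phi\,g_n\dd t\ge\int_0^\tau\phi\,g\dd t\qquad\text{for all }0\le\phi\in L^\infty(0,\tau).
\]
Such relations can be added, and they follow from weak convergence in $L^1(0,\tau)$.

\emph{(a) Energies and regular terms.} The convergences above, \eqref{unif}, \eqref{Flim} and the weak lower semicontinuity of norms give $E_{i,n}\succeq E_i$ and
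\[
\|\nabla\mu_n\|^2\succeq\|\nabla\mu\|^2,\qquad\gamma(\nabla S_n,\nabla(S_n-\tS_n))\succeq\gamma(\nabla S,\nabla(S-\tS)).
\]
Each of the terms
\begin{gather*}
\langle f,v_n\rangle,\qquad(\partial_t\tS_n,S_n-\tS_n),\qquad(\nabla v_n,\eta(\vp_n)\tS_n),\qquad(S_n,v_n\cdot\nabla\tS_n),\\
(\mu_n\nabla\vp_n,v_n)=-(\nabla\mu_n,\vp_nv_n),\qquad E_{2,n}-\tfrac12\|S_n\|^2=(\tfrac12\tS_n-S_n,\tS_n)
\end{gather*}
pairs a weakly convergent factor with a strongly convergent one. So it converges weakly in $L^1(0,\tau)$ to the corresponding term for the limit.

\emph{(b) Plastic terms.} For $n\ge k$, monotonicity and convexity give
\[
\PP_n(\vp_n;S_n)\ge\PP_k(\vp_n;S)+\big(\partial_zP_k(\cdot,\vp_n,S),S_n-S\big).
\]
By \eqref{Pn} and dominated convergence, the right-hand side tends to $\PP_k(\vp;S)$ weakly in $L^1(0,\tau)$. Letting $k\to\infty$, we get $\PP_n(\vp_n;S_n)\succeq\PP(\vp;S)$. In view of \eqref{b1}, this completes the proof of~\eqref{reg}. On the other hand, the definition of $P_n$ and \eqref{spec} give
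\[
\PP_n(\vp_n;\tS_n)\le\PP(\vp_n;\tS)+\tfrac12\|\nabla(\tS-\tS_n)\|^2 .
\]
By \eqref{dom} and \eqref{unif}, the right-hand side tends to $\PP(\vp;\tS)$ in $L^1(0,\tau)$. Thus $-\PP_n(\vp_n;\tS_n)\succeq-\PP(\vp;\tS)$.

\emph{(c) Viscous and Zaremba--Jaumann terms.} Replacing $\tS_n$ by $\tS$ in $(S_n\skw{v_n},\tS_n)$ causes an error that tends to zero in $L^1(0,\tau)$. Let $K_0:=\nu_1^{-1}\|\tS\|^2_{L^\infty(\Omega)}$. For $U=(w,Z)\in V\times L^2(\Omega;\mathbb M)$, put
\[
q_n(U):=\int_\Omega2\nu(\vp_n)|\sym w|^2-2Z\skw w:\tS+\tfrac12K_0|Z|^2\dd x,
\]
and define $q$ in the same way with $\nu(\vp)$. By \eqref{elem},
\[
2|(Z\skw w,\tS)|\le2\|\tS\|_{L^\infty}\|Z\|\,\|\sym w\|\le2\nu_1\|\sym w\|^2+\tfrac12K_0\|Z\|^2,
\]
so $q_n\ge0$. Let $b_n$ be the symmetric bilinear form of $q_n$. For $U_n=(v_n,S_n)$ and $U=(v,S)$, we conclude that
\[
q_n(U_n)\ge2b_n(U_n,U)-q_n(U)\rightharpoonup q(U)\quad\text{in }L^1(0,\tau).
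\]

Parts (a)--(c) cover every term of $D^n+K_0E^n$. Hence
\begin{equation}\label{lsc}
E^n\succeq E,\qquad D^n+KE^n\succeq D+KE
\end{equation}
for $K=K_0$. The same holds for every integrable $K\ge K_0$. Indeed, $E^n$ is bounded in $L^\infty(0,\tau)$, so $(K-K_0)E^n\succeq(K-K_0)E$ follows by truncating $K-K_0$.

\textbf{Step 5: Proof of (i).} Summing \eqref{dE}, multiplying by $\omega=\exp(-\int_0^{\,\cdot}K)$ and integrating gives
\[
\omega(t)E^n(t)+\int_0^t\omega\,(D^n+KE^n)\dd s\le E^n(0).
\]
We integrate over $t$ in a measurable set $A\subset(0,\tau)$. Then we apply \eqref{init} and \eqref{lsc}, with $\phi=\omega\mathbf 1_A$ for the first term and $\phi(s)=\omega(s)|A\cap(s,\tau)|$ for the second. The result is \eqref{wei} integrated over $A$. As $A$ and $\tau$ are arbitrary, \eqref{wei} holds, and Proposition~\ref{reduce} gives (i).

\textbf{Step 6: Proof of (ii).} Let $\gamma>0$. Then $S_n$ is bounded in $L^2H^1$ and in $L^4L^3$. Since $\nabla\vp_n$ is bounded in $L^4L^6$, also $\eta(\vp_n)S_n$ is bounded in $L^2H^1$. So both $(\eta(\vp_n)S_n,\nabla v_n)$ and $(S_n\skw{v_n},\tS)$ have the form
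\[
(B_n,\nabla v_n)=-(\dv B_n,v_n)\qquad\text{with }B_n\rightharpoonup B\text{ in }L^2H^1,
\]
where $B$ is the corresponding expression for the limit. As $v_n\to v$ in $L^2L^2$, both converge weakly in $L^1(0,\tau)$. The viscous term alone is covered by (c) with $\tS=0$. Together with (a) and (b), this gives $D_{i,n}\succeq D_i$ for each $i$. The argument of Step~5 with $K=0$, applied to each inequality in \eqref{dE}, yields~\eqref{partial}. Moreover, \eqref{lsc} and Step~5 now apply to every integrable $K\ge0$.
\end{proof}

\section{On the class of test stresses}\label{sec:ex}
This section is not needed for Theorem~\ref{main}. The majorant~\eqref{dom} served to prove
\[
\limsup_{n\to\infty}\int_0^\tau\phi\,\PP(\vp_n;\tS)\dd t\le\int_0^\tau\phi\,\PP(\vp;\tS)\dd t .
\]
The same inequality is used in Step~8 of the proof of \cite[Thm.~4.4]{CLT}, and again for \cite[Thm.~5.1]{CLT}. It is attributed there to Fatou's lemma, which without a majorant gives only the opposite bound. For $\gamma>0$, the following example shows that no other argument can close this gap. We leave open whether, for $\gamma=0$ and such potentials, \eqref{rei} can be achieved for fields $\tS$ that violate~\eqref{dom}.

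\begin{prop}
Let $\gamma>0$. There are data satisfying Assumptions~\ref{A1}--\ref{A3} for which no weak solution $(v,S,\vp,\mu)$ satisfies \eqref{partial} for all $\tS\in C_0^\infty(\Omega\times[0,T);\mathbb M)$ with $\int_0^T\PP(\vp;\tS)\dd t<\infty$.
\end{prop}

\begin{proof}
\textbf{Step 1: The data.} Take $\rho_1=\rho_2=\nu=\eta=1$, $f=0$, $v_0=0$ and the logarithmic potential with $W'(y)=\operatorname{artanh}y-2y$, so that $\kappa=1$. Let $u(r)$ solve $u''+\frac2ru'=W'(u)$ with $u(0)=\frac12$ and $u'(0)=0$. Since $\frac12u'^2-W(u)$ is nonincreasing, $|u|\le\frac12$. Hence $(ru)''=-a(r)\,ru$ with $a\ge\frac12$, and $u$ oscillates by Sturm's comparison theorem. As $u''(0)<0$, the derivative $u'$ has a first positive zero $R$. Put $\Omega:=B_R(0)$ and $\vp_0(x):=u(|x|)$. Then $\vp_0\in H^2_{\vec n}$ and $-\Delta\vp_0+W'(\vp_0)=0$.

Let $N(x):=x\otimes x-\frac13|x|^2I$, and let $b:\mathbb R\to[0,\infty)$ be a Borel function that is integrable on no interval. Define
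\[
P(x,y,z):=\begin{cases}b(x_1)\,|y-\vp_0(x)|\,|z|&\text{if }z\in\mathbb RN(x),\\ \infty&\text{otherwise.}\end{cases}
\]
Choose $\Phi\in C^\infty_{0,\mathrm{div}}(\Omega)$ with $N:\nabla\Phi\not\equiv0$, and put $S_0:=(N:\nabla\Phi)N$. Suppose that there is a solution as in the statement, and let $\psi:=\vp-\vp_0$.

\textbf{Step 2: The stress does no work.} Since $\PP(\vp;S)$ is integrable, $S$ is a multiple of $N$, and $b\,|\psi|\,|S|$ is integrable in $x_1$ for a.e.\ $(x_2,x_3,t)$. As $\psi,S\in L^2H^1$, the function $|\psi|\,|S|$ is continuous along almost all of these lines. By the choice of $b$, it follows that $S=0$ a.e.\ on $\{\psi\ne0\}$.

We now use \cite[Thms.~2.1 and~2.4]{AGG}. On a $C^3$-domain, with the logarithmic potential and a given drift $v\in L^\infty L^2\cap L^2V$, the weak solution of \eqref{ch}--\eqref{chem} is unique. If $\vp_0\in H^2_{\vec n}$ and $-\Delta\vp_0+W'(\vp_0)\in H^1$, it satisfies $\partial_t\vp\in L^2H^1$ and $\mu\in L^2H^3$.

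The derivatives of a Sobolev function vanish a.e.\ on its zero set. So, a.e.\ on $\{\psi=0\}$, the functions $\partial_t\psi$, $\nabla\psi$ and $\Delta\psi$ vanish, hence so does $\mu$, and then $\Delta\mu$. Equation~\eqref{ch} gives $v\cdot\nabla\vp_0=0$ there, that is, $x\cdot v=0$. Consequently
\[
N:\nabla v=x\cdot\nabla(x\cdot v)-x\cdot v=0\qquad\text{a.e. on }\{\psi=0\}.
\]
Altogether, $S:\nabla v=0$ a.e.

\textbf{Step 3: The contradiction.} Let $d(t):=\int_0^t\|\nabla v\|^2+\|\nabla\mu\|^2\dd s$. We add \eqref{partial} for $i=1,3$, use that $\vp_0$ is a critical point of $\Epf$, and then apply \eqref{ch}. For a.e.\ $t$, this gives
\[
d(t)\le\Epf(\vp_0)-\Epf(\vp(t))\le\tfrac12\|\psi(t)\|^2-\tfrac12\|\nabla\psi(t)\|^2\le\tfrac12\|\psi(t)\|^2_{(H^1)'}\le Ct\,d(t).
\]
So $v=0$, $\vp=\vp_0$ and $\mu=0$ on some interval $(0,t_0)$. By \eqref{mom}, $(S(t),\nabla\Phi)=0$ for a.e.\ $t<t_0$.

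Take $\tS=\theta(t)S_0$ with $\theta\in C_0^\infty([0,t_0))$ and $\theta(0)=1$. Then $\PP(\vp;\tS)=0$ and $E_2^0=0$. Thus \eqref{partial} for $i=2$ gives $S(t)\to S_0$ in $L^2$ as $t\to0$ outside a null set. It follows that $0=(S_0,\nabla\Phi)=\|N:\nabla\Phi\|^2$, which contradicts the choice of $\Phi$.
\end{proof}

\end{document}
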